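# The Higher BFKL-Regge Poles of the Color Dipole Pomeron

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the large-$n$ behavior of the subleading poles of the color dipole BFKL equation with running coupling and screened gluons. We use the full nonlocal, non-Hermitian kernel and bound all remainders. The one assumption is the absence of a resonance at $j=1$. We prove that an arbitrarily small change of the kernel secures it, but do not verify it for the unchanged kernel. There is then an infinite sequence of real simple poles, with intercepts $\Delta_n=C/(n-C'\log n+\eta+o(1))$. The constants $C\simeq0.409$ and $C'\simeq0.086$ are given explicitly and do not depend on the infrared parameters. The eigenfunctions converge to a single function, which explains the accumulation of their nodes. The Regge slopes are $O(n^{-2}\log n)$. We also sum the contribution of these poles to $F_{2p}(x,Q^2)$.

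&nbsp;

A prediction of the proton structure function below the measured range of $x$ requires an evolution equation in $x$, and the BFKL equation [1] provides one. The running of the coupling breaks the right-hand part of the BFKL cut into poles [2], whose contribution is

$$\sum_n A_nF^{(n)}(Q^2)\,(x_0/x)^{\Delta_n}.\tag{1}$$

Nikolaev, Zakharov and Zoller [3] computed the first few terms variationally for the color dipole equation of Ref. [4]. They observed that $\Delta_n\approx0.4/(n+1)$, that the first nodes of the eigenfunctions cluster, and that the slopes $\alpha'_n$ change little with $n$. They represented all poles with $n\ge2$ by a single one.

The analytic results on high poles are semiclassical and take an infrared phase as input. They give Lipatov's law $\Delta_n\approx0.4085/(n+{\rm const})$ [2,5] and, for a Hermitian kernel, residues of order $n^{-2}$ [6]. Phase integrals with next-to-leading kernels have been used in fits to the HERA data [7]. Numerical spectra for other infrared regulators are given in [5,8,9], and the slopes found in [8] decrease towards zero.

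Our purpose is to obtain the high poles from the dipole kernel itself. We find a logarithmic term in Lipatov's law, Eq. (20), the limiting form of the eigenfunctions, Eq. (23), and the asymptotics of the slopes, Eq. (24). A logarithm of the same origin is implicit in any next-to-leading phase integral. To our knowledge it has not been calculated for the dipole equation, nor has the existence of the high poles been proved for it.

With $\xi=\log(x_0/x)$, the dipole cross section obeys $\partial_\xi\sigma={\cal K}\sigma$, where [4]

$${\cal K}\sigma(r)=\int d^2\rho_1\,W\,[\sigma(\rho_1)+\sigma(\rho_2)-\sigma(r)],\qquad W=\frac{3}{8\pi^3}|\vec E_1-\vec E_2|^2 .\tag{2}$$

Here $\vec\rho_2=\vec\rho_1+\vec r$ and $\vec E_i=g_S(\min\{r,\rho_i\})K_1(\rho_i)\vec\rho_i/\rho_i$, with lengths in units of the screening radius $R_c$. Put $t=\log(r_\Lambda^2/r^2)$. The coupling is $3\alpha_S/\pi=b/t$, with $b=4/3$ for three flavors, and it is frozen above some radius smaller than $r_\Lambda$.

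Let ${\cal X}$ be the space of continuous functions with $|\sigma|\le{\rm const}\cdot\min\{r,1\}$. The domain of ${\cal K}$ consists of those $\sigma\in{\cal X}$ for which (2), read as a distribution in the plane, lies in ${\cal X}$. We fix $M$ and call $\Delta$ *admissible* if ${\rm Re}(1/\Delta)$ is large and positive and $|{\rm Im}(1/\Delta)|\le M$. Estimates are uniform in admissible $\Delta$, and $C$ now denotes any constant.

Since $W\ge0$, a maximum principle holds. If $|\sigma|\le\Omega$ for a smooth weight $\Omega$, and $\sigma(r)=\Omega(r)$ at some point, then ${\rm Re}\,{\cal K}\sigma(r)\le{\cal K}\Omega(r)$ there. For nonsmooth $\sigma$ this follows by mollification, because the singular part of (2) is a convolution in the plane. If $\sup|\sigma|/\Omega=1$ is only approached, we lower $\Omega$ by an arbitrarily small relative bump, of unit width in $t$, until it touches $|\sigma|$.

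Consider first small dipoles. With $s_i=\max\{0,\log(r^2/\rho_i^2)\}$, the charge in $\vec E_i$ is $g_S(r)(1+s_i/t)^{-1/2}$. Hence

$$W=\frac{b}{2\pi t}\frac{r^2}{\rho_1^2\rho_2^2}\left[1-\frac{s_1(r^2+\rho_2^2-\rho_1^2)+s_2(r^2+\rho_1^2-\rho_2^2)}{2r^2t}+O\!\left(\frac{l^2}{t^2}\right)\right],\tag{3}$$

where $l=1+\sum_i|\log(\rho_i/r)|$. The remainder includes the screening, whose relative effect is exponentially small in $t$ for $l<t/4$ and bounded otherwise. We also have $W\le Ce^{-\rho_1}r^2/(t\rho_1^2\rho_2^2)$.

In terms of $u=\sigma/r$, $s=\log(r^2/\rho_1^2)$ and $\hat\nu=-i\partial_t$, the angular integration gives

$$Pu\equiv\frac{t}{br}{\cal K}(ru)=\int ds\,k(t,s)[u(t+s)-u(t)]+(P1)u=\left[\chi(\hat\nu)+\frac1t\chi_1(\hat\nu)+P_2\right]u .\tag{4}$$

Here $0\le k\le Ck_0$ with $k_0(s)=1/(2\sinh\frac{|s|}2)$. As $t\to\infty$ we have $k\to k_0$ and $P1\to4\log2$. The remainder $P_2$ has the same form as $P$, with $P_21=O(t^{-2})$ and a kernel bounded by $Ct^{-2}(1+|s|+|\log|s||)^2k_0$. For $|s|<1$ the $t$-derivative of this kernel obeys the same bound.

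The function $u=e^{i\nu t}$ corresponds to $\sigma\propto r^{2\gamma}$ with $\gamma=\frac12-i\nu$. The first term of (3) gives the BFKL function

$$\chi(\nu)=\sum_{m\ge0}\left[\frac{2m+1}{(m+\frac12)^2+\nu^2}-\frac2{m+1}\right].\tag{5}$$

In the second term set $r=1$, $z=\rho_1^2<1$, and use the symmetry $1\leftrightarrow2$. The angular average $\overline{\rho_2^{2\gamma}}=\sum_m\binom\gamma m^2z^m$ implies

$$\overline{\rho_2^{2\gamma}}+(1-z)\overline{\rho_2^{2\gamma-2}}=2\sum_{m\ge0}\binom\gamma m\binom{\gamma-1}mz^m .$$

Therefore

$$\chi_1=-\frac12\int_0^1\frac{dz}{z}\log\frac1z\;\overline{\Big(1+\frac{1-z}{\rho_2^2}\Big)\big(z^\gamma-1+\rho_2^{2\gamma}\big)}=-\frac1{\gamma^2}-\sum_{m\ge1}\frac1{m^2}\binom\gamma m\binom{\gamma-1}m .\tag{6}$$

Both $\chi$ and $\chi_1$ are analytic for $|{\rm Im}\,\nu|<\frac12$ and polynomially bounded in narrower strips.

By (5), $\chi$ is real only for real $\nu^2$, and it decreases from $+\infty$ to $-\infty$ on $\nu^2>-\frac14$. So the equation $\chi=\lambda$ has exactly one solution $\nu^2=q(\lambda)$ in the strip. The function $q$ is analytic near the real axis and has a simple zero at $\lambda=4\log2$. Let $\nu_0=\sqrt{q(0)}$, and define real numbers $S,\theta,\kappa$ and a phase $\varphi$ by

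$$S=b\int_0^{\nu_0}\chi\,d\nu,\qquad\theta-i\kappa=-\frac{\chi_1(\nu_0)}{\chi'(\nu_0)},\qquad\varphi(t)=\nu_0t+\theta\log t .\tag{7}$$

Equations (5) and (6) give $\nu_0\simeq0.6375$, $\chi'(\nu_0)\simeq-3.78$ and $\chi_1(\nu_0)\simeq1.02-1.41i$. Thus $S/\pi\simeq0.409$, $\theta\simeq0.27$ and $\kappa\simeq0.37$. The local frequency of $t^\kappa e^{i\varphi}$ is $\nu_0+(\theta-i\kappa)/t$, so the terms of order $1/t$ in (4) cancel:

$$P(t^\kappa e^{\pm i\varphi})=O(t^{\kappa-2}).\tag{8}$$

Set $p=\kappa+\frac14$. We measure solutions by $\|\sigma\|=\sup|\sigma|/\Omega$, where the smooth positive weight $\Omega$ equals $rt^p$ at small $r$ and $r^5$ at large $r$. For sources we use the analogous norm $\|f\|_s$, with weight $rt^{p-3}$ at small $r$ and $1$ at large $r$. The following estimates concern solutions of

$$({\cal K}-\Delta)\sigma=f,\qquad\|\sigma\|\le1,\qquad\|f\|_s\le C.\tag{9}$$

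Next consider large dipoles, whose two ends radiate independently. With $w(\rho)=3g_S^2(\rho)K_1^2(\rho)/8\pi^3$, write

$${\cal K}=L+\ell+B,\qquad L\sigma=2\!\int\! d^2\rho\,w\,[\sigma(|\vec r+\vec\rho|)-\sigma(r)],\qquad\ell(\sigma)=2\!\int\! d^2\rho\,w\,\sigma(\rho).\tag{10}$$

The operator $B$ is (2) with $W-w(\rho_1)-w(\rho_2)$ in place of $W$. This difference has only integrable singularities, and beyond the freezing radius it is a multiple of $\vec E_1\cdot\vec E_2$. Since $\rho_1+\rho_2\ge r$,

$$|\ell(\sigma)|+e^{r/2}|B\sigma(r)|\le C\|\sigma\|.\tag{11}$$

The operator $L$ generates a random walk in the plane. Its Fourier symbol is $-\Psi(k)$, where $\Psi>0$ for $k\ne0$, $\Psi=Dk^2+O(k^4)$ and $D=\frac12\int d^2\rho\,w\rho^2$. Because $\int d^2\rho\,w=\infty$, the walk jumps with probability one in any interval and so has a probability density. Thus $(\Delta-L)^{-1}$ is convolution with an integrable function $G_\Delta$, and $\int|G_\Delta|\le1/{\rm Re}\,\Delta$.

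Wiener's lemma [10] says that if $g\in L^1$ and $1+\hat g$ has no zeros, then $1/(1+\hat g)-1$ is the transform of an $L^1$ function. Apply it to $1/\Psi=\hat G_1/(1-\hat G_1)$, with the denominator modified near $k=0$. It shows that $1/\Psi$, smoothly cut off near $k=0$, has an $L^1$ kernel. The same then holds uniformly for $1/(\Delta+\Psi)=(1-\Delta\hat G_\Delta)/\Psi$. For radial $g$ with $|g|\le Ce^{-r/2}$, the remaining part of $G_\Delta*g$ is $\frac{\hat g(0)}{2\pi}\int_0^1k\,dk\,J_0(kr)/(\Delta+Dk^2)+O(1)$. Therefore

$$G_\Delta*g\,(r)=\frac{\int d^2\rho\,g}{2\pi D}\,\max\Big\{0,\log\frac{|\Delta|^{-1/2}}{1+r}\Big\}+O(1).\tag{12}$$

Equation (9) can now be written as

$$\sigma=\ell(\sigma)/\Delta+G_\Delta*(B\sigma-f).\tag{13}$$

This has three consequences. First, $\Delta\sigma$ is bounded, hence so is $L\sigma$, and the functions $\sigma=G_1*(\sigma-L\sigma)$ are equicontinuous.

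Second, $|\sigma(r)|\le C(1+r)^4$. Indeed, $\sigma(r)-\sigma(0)$ is obtained by applying the multiplier $(1-J_0(kr))/\Psi(k)$ to $L\sigma$ at the origin. The part of this multiplier near $k=0$ has two derivatives bounded by $C(1+r)^4$, which bounds the $L^1$ norm of its kernel. Wiener's lemma covers the rest.

Third, $\sigma(0)=0$ gives the infrared boundary condition

$$\ell(\sigma)=\langle f\rangle+O(|\Delta\log\Delta|),\qquad\langle f\rangle\equiv\Delta\,G_\Delta*f\,(0).\tag{14}$$

If $f$ is fixed and has a limit at infinity, then $\langle f\rangle\to f(\infty)$ as $\Delta\to0$.

We can now show that *for ${\rm Re}\,\Delta>0$ the operator ${\cal K}-\Delta$ is Fredholm of index zero and has a meromorphic inverse.* Take a smooth increasing weight $\Omega_R\le r$, equal to $r$ for $r\le R$ and constant for $r\ge2R$. The ratio ${\cal K}\Omega_R/\Omega_R$ tends to zero as $r\to0$ and has a limit $O(1/R)$ as $r\to\infty$. Given $\Delta_*>0$, we can therefore choose $R$ and a continuous $V\ge0$, compactly supported in $r>0$, with $({\cal K}-V)\Omega_R\le\Delta_*\Omega_R$.

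For ${\rm Re}\,\Delta>\Delta_*$, the maximum principle bounds solutions of $({\cal K}-V-\Delta)\sigma=f$ by $f/({\rm Re}\,\Delta-\Delta_*)$ in the norm with weight $\Omega_R$. To construct them, delete from $\sigma(\rho_i)-\sigma(r)$ the jumps shorter than $\delta\min\{r,1\}$. The resulting operator is bounded and obeys the same estimate, with $\Delta_*$ changed by $o(1)$. It is thus invertible, by continuation from large $\Delta$. A weak limit as $\delta\to0$ gives the solution, which is continuous because $\sigma=G_1*(\sigma-L\sigma)$. By equicontinuity $V({\cal K}-V-\Delta)^{-1}$ is compact, and the analytic Fredholm theorem proves the claim.

The main step is to control the solution over the long range $t\lesssim1/|\Delta|$. We reduce (9) to a differential equation; for other reductions of nonlocal equations see [11]. Set $u=0$ for $t$ below a fixed value, which changes $Pu$ at large $t$ by $O(e^{-t/2})$. Then

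$$(P-\lambda)u=O(t^{p-2}),\qquad\lambda(t)=ht,\qquad h=\Delta/b .$$

Integrate this equation, taken at $t+s$, against a smooth exponentially decreasing function $j(s)$ with symbol $U(\nu)=\int ds\,j(s)e^{i\nu s}$. Cutting off the region $s<-t/2$ costs an exponentially small error. In the term $P_2$ move the finite difference from $u$ to the other factors. The bounds following (4) then give

$$\Big[U(\chi-\lambda)+\frac1t\big(U\chi_1+it\lambda'\partial_\nu U\big)\Big](\hat\nu)\,u=O(t^{p-2}),$$

where $t$, $\lambda$ and $\lambda'$ inside the bracket are parameters.

Let $t\le T\equiv8/|h|$, fix $\mu>0$, and take $U_0=e^{-\mu\nu^2}(q-\nu^2)/(\chi-\lambda)$. The zeros cancel, so $U_0$ is analytic and rapidly decreasing in a fixed strip. Divide with remainder:

$$e^{\mu\nu^2}(U_0\chi_1+it\lambda'\partial_\nu U_0)=e_0+ie_1\nu+(q-\nu^2)\,\Xi(\nu).$$

With the choice $U=U_0(1-\Xi/t)$, the smoothed function $v=e^{-\mu\hat\nu^2}u$ obeys

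$$v''+\frac{e_1}{t}v'+\Big(q+\frac{e_0}{t}\Big)v=O(t^{p-2}).$$

As $t\lambda'=\lambda$, the coefficients $e_0,e_1$ are analytic functions of $\lambda$, real for real $\lambda$. Setting $\nu=\pm\nu_0$ gives $e_0(0)=2\nu_0\theta$ and $e_1(0)=-2\kappa$. Substitute $v=y\exp(-\int e_1dt/2t)$. The exponential can be normalized to be $t^\kappa$ times an analytic nonvanishing function of $\lambda$, equal to 1 at $\lambda=0$. Then $y,y'=O(t^{1/4})$, and for $t_0\le t\le T$, with $t_0$ large and fixed,

$$y''+{\cal Q}\,y=O(t^{-7/4}),\qquad{\cal Q}=q(ht)+e_0(ht)/t .\tag{15}$$

The function ${\cal Q}$ has one simple zero, $t_c=4\log2/h+O(1)$, at a bounded distance from the real axis. We use Langer's comparison functions [12]:

$$y_1=\zeta'^{-1/2}{\rm Ai}(\zeta),\qquad y_2=\zeta'^{-1/2}{\rm Bi}(\zeta),\qquad\tfrac23\zeta^{3/2}=\int_{t_c}^t\sqrt{-{\cal Q}}\,dt .$$

Their Wronskian is $1/\pi$, and they obey $y_i''+{\cal Q}y_i=\zeta'^{1/2}(\zeta'^{-1/2})''y_i=O(t^{-2})y_i$. Near $t_c$ the last bound holds because $h^{2/3}\zeta$ is a regular function of $ht$ with nonzero derivative. Away from $t_c$ it follows by differentiating $\zeta'^{-1/2}=(-\zeta/{\cal Q})^{1/4}$.

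The Airy asymptotics give $|y_1|\le Ct^{1/6}e^{-X}$ and $|y_2|\le Ct^{1/6}e^{X}$. Here $X(t)$ vanishes before the turning point and equals ${\rm Re}\int_{t_c}^t\sqrt{-{\cal Q}}$ after it. By (15), the Wronskians $\omega_i=yy_i'-y'y_i$ satisfy $\omega_i'=O(t^{-7/4})y_i$. Integrate $\omega_2$ upward from $t_0$ and $\omega_1$ downward from $T$. The boundary term at $T$ is negligible for $t\le T/2$, because $X(T)-X(T/2)$ is of order $T$. Since $y=\pi(\omega_2y_1-\omega_1y_2)$, we obtain

$$|\omega_1|\le Ct^{-7/12}e^{-X},\qquad|\omega_2|\le Ce^{X},\qquad|v|\le Ct^{\kappa+1/6}\qquad(t_0\le t\le T/2).\tag{16}$$

At fixed $t$ and $\Delta\to0$, the phase of $y_1$ is determined by

$$\int_t^{t_c}\sqrt{\cal Q}\,dt=\frac1h\int_{ht}^{4\log2}\!\sqrt q\,d\lambda+\int_{ht}^{4\log2}\frac{e_0\,d\lambda}{2\lambda\sqrt q}+O(1/t)+o(1).$$

The first term is $S/\Delta-\nu_0t+o(1)$. The second is $-\theta\log(ht)$ plus a real constant, up to $o(1)$. So, together with its derivative,

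$$\sqrt{\pi\nu_0}\,y_1=\cos(\varphi-\Phi)+O(1/t)+o(1),\qquad\Phi(\Delta)=\frac S\Delta+\theta\log\frac1\Delta+\Phi_0,\tag{17}$$

where $\Phi_0$ is real.

At $\Delta=0$, Eq. (15) holds for all $t\ge t_0$, and the Wronskians of $y$ with $\cos\varphi$ and $\sin\varphi$ converge. Hence $e^{\mu\nu_0^2}y=c_1\cos\varphi+c_2\sin\varphi+o(1)$. We call $c_1\cos\varphi+c_2\sin\varphi$ the *tail* of $\sigma$. It does not depend on $\mu$, because $c_1$ and $c_2$ are the mean values in $t$ of $2t^{-\kappa}u\cos\varphi$ and $2t^{-\kappa}u\sin\varphi$.

These estimates yield the following compactness property. *Let admissible $\Delta_j\to0$ satisfy $\Phi(\Delta_j)\to\Phi$ modulo $\pi$. Let $({\cal K}-\Delta_j)\sigma_j=f_j$, with $\|\sigma_j\|$ and $\|f_j\|_s$ bounded, $f_j\to f$ locally uniformly, and $\langle f_j\rangle\to f_\infty$. Then a subsequence of $\sigma_j$ converges locally uniformly to a solution of*

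$${\cal K}\sigma=f,\qquad\ell(\sigma)=f_\infty,\qquad\|\sigma\|<\infty,\tag{18}$$

*whose tail is a multiple of $\cos(\varphi-\Phi)$. If $\|\sigma_j\|=1$, the limit is not zero.*

Convergence and (18) follow from equicontinuity and (14). By (16) and (17), the Wronskian of the limiting $y$ with $\cos(\varphi-\Phi)$ vanishes as $t\to\infty$, which fixes the tail.

For the last assertion we show that points where $|\sigma_j|/\Omega\to1$ cannot escape. They cannot go to $r=\infty$, because $|\sigma_j|\le C(1+r)^4$. Suppose they go to $t=\infty$. Let $k_\delta$ be $k_0$ restricted to $|s|>\delta$, with $\delta$ so small that $\int k_\delta\ge4\log2+1$. Fix $\mu$ so small that the Gaussian smoothing changes $k_\delta$ by at most $\frac12$ in $L^1$. At the touching point, where we may take $u>0$, the jumps with $|s|<\delta$ contribute at most $o(t^p)$ to ${\rm Re}\,Pu$. Then (4) gives

$$\Big({\rm Re}\,\lambda+\int k_\delta-4\log2\Big)t^p\le|k_\delta*u(t)|+o(t^p).\tag{19}$$

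The bound $|u|\le t^p$ first shows that ${\rm Re}\,\lambda<3$, so the point lies well inside the range of (16). There $k_\delta*v=o(t^p)$, and hence $|k_\delta*u|\le(\frac12+o(1))t^p$. The left side of (19) is at least $t^p$, which is a contradiction.

We can now state the assumption.

**(R)** *The problem (18) with $f=0$ and $f_\infty=0$ has no nonzero complex solution whose tail is a multiple of $e^{i\varphi}$, the zero multiple included.*

This is the counterpart of the absence of a zero-energy resonance or bound state in potential scattering [13]. It says that the infrared region reflects the wave with a definite real phase, as is presupposed in [2,6,7]. We prove below that it is generic.

Under (R) the homogeneous solutions form a space of dimension at most one, since from two of them one could cancel $e^{-i\varphi}$. The space is also nonzero. To see this, let $\sigma^\sharp=rt^\kappa\sin(\varphi-\delta_*)$, with any real $\delta_*$, cut off smoothly so that it is supported at small $r$. Put $f^\sharp={\cal K}\sigma^\sharp$. By (8), $\|f^\sharp\|_s<\infty$, and $f^\sharp(\infty)=\ell(\sigma^\sharp)$. If there were no homogeneous solution, compactness and the zero index would make $({\cal K}-\Delta)^{-1}$ uniformly bounded. Then $({\cal K}-\Delta_j)^{-1}f^\sharp$ would tend to $\sigma^\sharp$ for every limiting $\Phi$, although the tail of $\sigma^\sharp$ has a fixed phase.

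Thus there is a real homogeneous solution $\sigma_*$, unique up to a factor. We normalize its tail to $\cos(\varphi-\delta_*)$ and use this $\delta_*$ in $\sigma^\sharp$. The results below assume (R).

We begin with the intercepts. *The admissible eigenvalues near zero form an infinite sequence. They are real and simple, and when numbered consecutively they obey*

$$\boxed{\;\Delta_n=\frac{S/\pi}{\,n-(\theta/\pi)\log n+\eta+o(1)\,}\;}\tag{20}$$

*with $S$ and $\theta$ given by (5)–(7). The screening radius and the frozen coupling enter only $\eta$ and the remainder.*

For the proof we border the operator by one row and one column [14]. Choose $r_*$ with $\sigma_*(r_*)\ne0$, and choose the cutoff so that $\sigma^\sharp(r_*)=0$. Consider the problem of index zero for the pair $(\sigma,\tau)$,

$$({\cal K}-\Delta)\sigma=f+\tau f^\sharp,\qquad\sigma(r_*)=c_*\sigma_*(r_*),\tag{21}$$

where $\Phi(\Delta)=\delta_*+\pi n+z$ and $|z|\le1$. For $f=0$, any limit as $n\to\infty$ must equal $c_*\sigma_*+\tau\sigma^\sharp$, and the condition on the tail requires $\tau=c_*\tan z$. In particular, zero data give a zero limit. By compactness, (21) is therefore uniquely solvable for large $n$, with a uniformly bounded inverse.

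Let $(\sigma^0,\tau_n)$ be the solution for $f=0$, $c_*=1$. The functions $\tau_n(z)$ are holomorphic and bounded, and they tend to $\tan z$. By Hurwitz's theorem $\tau_n$ has exactly one zero $z_n$. It is simple and tends to 0, and it is real because $\tau_n(\bar z)=\overline{\tau_n(z)}$. The zeros of $\tau_n$ are precisely the eigenvalues in the disc. No sequence of admissible eigenvalues can tend to zero outside these discs, because its normalized eigenfunctions would converge to a nonzero multiple of $\sigma_*$ with the wrong phase. Hence $\Phi(\Delta_n)=\delta_*+\pi n+o(1)$, which is (20).

If $(\sigma^f,\tau^f)$ solves (21) with $c_*=0$, then $(\Delta-{\cal K})^{-1}f=(\tau^f/\tau_n)\sigma^0-\sigma^f$. So the pole is simple and has a residue of rank one. We write the residue as $A_n(f)\sigma_n$, where $\sigma_n$ is $\sigma^0$ at $z=z_n$.

The same formula determines $A_n$. Let sources $f_n$ converge to $(f,f_\infty)$ in the sense of the compactness property. Then $\sigma^f-\tau^f\sigma^\sharp$ tends to a solution of (18). Denote by $c(f,f_\infty)$ the coefficient of $\sin(\varphi-\delta_*)$ in its tail. This coefficient is the same for all solutions of (18), is linear in the data, and equals $-\lim\tau^f$. Since $\Phi'\sim-S/\Delta^2$,

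$$A_n(f_n)=\frac{\Delta_n^2}{S}\,[c(f,f_\infty)+o(1)].\tag{22}$$

We turn to the eigenfunctions. *They converge to $\sigma_*$ locally uniformly, with $\|\sigma_n\|$ bounded. Moreover, uniformly in $r$,*

$$\sigma_n(r)=(a+o(1))\log\min\{1+r,\Delta_n^{-1/2}\}+O(1),\qquad a=-\frac1{2\pi D}\int d^2r\,B\sigma_* .\tag{23}$$

Convergence was shown above, and (23) follows from (12), (13) and $\sigma_n(0)=0$.

Every isolated sign change of $\sigma_*$ therefore attracts nodes of $\sigma_n$, and at finite $r>0$ nodes can accumulate only at zeros of $\sigma_*$. This accounts for the clustering seen in [3]. If $a\ne0$, the outermost node stays bounded. In that case $\sigma_n$ saturates only at $r\sim R_c\sqrt n$, at the height $\sigma_n(\infty)\sim\frac a2\log n$.

The slopes are defined as in [15]. Let $Y$ be the second moment of the profile function in the impact parameter, so that $Y/\sigma$ is the diffraction slope. It obeys $\partial_\xi Y={\cal K}Y+\beta$, with $\beta=\frac14\int d^2\rho_1W\rho_2^2\,\sigma(\rho_1)$. For the $n$-th pole, $Y=(2\alpha_n'\xi\sigma_n+Y_n)e^{\Delta_n\xi}$, where $Y_n-r^2\sigma_n/8\in{\cal X}$. *The slopes satisfy*

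$$\alpha'_n=\Big[\frac{c(0,aD)}{4S}+o(1)\Big]\Delta_n^2\log\frac1{\Delta_n}=O\!\left(\frac{\log n}{n^2}\right).\tag{24}$$

To prove this, write $\sigma_\infty=\sigma_n(\infty)=\ell(\sigma_n)/\Delta_n$. At fixed $n$ the difference $\sigma_n-\sigma_\infty=G_{\Delta_n}*B\sigma_n$ decreases exponentially. Hence $Y_n-\sigma_\infty r^2/8$ lies in ${\cal X}$, and

$$({\cal K}-\Delta_n)\big(Y_n-\tfrac18\sigma_\infty r^2\big)=2\alpha'_n\sigma_n-\beta_n,\qquad\beta_n=\beta+\tfrac18\sigma_\infty({\cal K}-\Delta_n)r^2 ,$$

with $\beta$ evaluated on $\sigma_n$. Projection on the pole gives $2\alpha'_n=A_n(\beta_n)$.

At small $r$, both $\beta$ and ${\cal K}r^2$ are $O(r^2)$. At large $r$, Eq. (10) gives

$$\beta=\tfrac18r^2\ell(\sigma_n)+\tfrac14(w\rho^2)*\sigma_n+O(1),\qquad{\cal K}r^2=8D+O(e^{-r/2}).$$

The terms in $r^2$ cancel, leaving

$$\beta_n=\tfrac32D\sigma_\infty+G_{\Delta_n}*g+O(1)+O(\sigma_\infty e^{-r/2}),\qquad g=\tfrac14(w\rho^2)*B\sigma_n=O(e^{-r/2}).$$

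The frequency splitting used for (12) gives $\langle G_{\Delta_n}*g\rangle=O(1)$, since $\Delta\int d^2k\,(\Delta+Dk^2)^{-2}$ is bounded. By (12) and (23), the sources $\beta_n/\log(1/\Delta_n)$ are bounded in $\|\cdot\|_s$ and converge to the pair $(a{\cal K}r^2/16,\;3aD/4)$. The function $ar^2/16$ has zero tail and solves (18) with the data $(a{\cal K}r^2/16,\;aD/4)$. Subtracting it leaves $(0,aD/2)$, and (22) gives (24). Thus the nearly constant slopes reported for the first poles in [3] cannot persist at large $n$.

The structure functions $F^{(n)}(Q^2)$ are averages of $\sigma_n$ over the squared photon wave function [16]. For massive quarks, dominated convergence gives $F^{(n)}\to F_*$, the same average of $\sigma_*$. This explains why the higher $F^{(n)}$ in [3] look alike.

The Born cross section $\sigma_B$, used there as the boundary condition, has finite $\|\sigma_B\|_s$ and a limit at infinity. By (22) the sum (1) over these poles converges absolutely. Since $\Delta_{n-1}-\Delta_n\sim\pi\Delta_n^2/S$, its remainder is a Riemann sum in $\Delta$. *As $N\to\infty$, at fixed $Q^2$ and uniformly for $0<\xi\le N$,*

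$$\sum_{n>N}A_nF^{(n)}(Q^2)\Big(\frac{x_0}x\Big)^{\Delta_n}=\Big[\frac{c(\sigma_B,\sigma_B(\infty))}{\pi}F_*(Q^2)+o(1)\Big]\frac{(x_0/x)^{\Delta_N}-1}{\log(x_0/x)} .\tag{25}$$

The high poles therefore merge into one function of $Q^2$, as assumed in [3], but their common $x$-dependence is not a single power.

It remains to show that (R) is generic. *There is a real bounded operator ${\cal F}$ on ${\cal X}$, with ${\cal F}\sigma(r)=0$ below a fixed radius, such that ${\cal K}-\varepsilon{\cal F}$ satisfies (R) for all real $\varepsilon$ outside a discrete set. In particular, (20), (22), (23) and (25) hold unconditionally for all small $\varepsilon\ne0$, with the same $S$ and $\theta$.*

Let $\Theta(r)$ be a smooth step from 0 at $r\le R$ to 1 at $r\ge R+1$. Let $V\ge0$ be continuous and compactly supported in $r>0$. Put

$$B_0=(1-\Theta)(\ell+B)-V,\qquad\ell_0(\sigma)=\int d^2r\,B_0\sigma,\qquad\tilde{\cal K}=L+B_0+\Theta\ell_0,\qquad{\cal F}={\cal K}-\tilde{\cal K}.$$

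Each ${\cal K}-\varepsilon{\cal F}$ has the form (10), with its own $\ell$ and $B$ obeying (11). It coincides with ${\cal K}$ at small $r$, and ${\cal F}$ is compact on the domain of ${\cal K}$. So the preceding arguments, except those on slopes, apply to it.

We first choose $V$ so that $\tilde{\cal K}$ satisfies (R). Take a smooth positive weight $\tilde\Omega$ equal to $\Omega$ at small $r$ and to $\log\log r$ at large $r$. Choose $R$ so that $L\tilde\Omega<0$ for $r\ge R$, and fix a large $t_1$. On the compact range $t\le t_1$, $r\le R+1$, make $V$ so large that $(L+B_0)\tilde\Omega<0$. Let $\lambda=tV/b$ be at least 4 for $t_1\le t\le T/4$, and equal to $\Lambda(t/T)$ beyond. Here $T$ is a large parameter, and the smooth function $\Lambda$ equals 4 up to argument 1, has negative derivative on $(1,2)$, and then vanishes.

Suppose $\sigma\neq0$ violates (R) for $\tilde{\cal K}$. Then $\ell_0(\sigma)=0$, so $L\sigma=-B_0\sigma$ has compact support and zero integral. Division by $\Psi$ shows that $\sigma$ is a bounded function plus a radial polynomial annihilated by $L$. Such a polynomial is constant, so $\sigma$ is bounded. Normalize $\sup|\sigma|/\tilde\Omega=1$. The operator $L+B_0=(1-\Theta){\cal K}+\Theta L-V$ obeys the maximum principle, so the supremum is approached at $t>t_1$. By (19) it is approached where $\lambda<3$, and hence at $t>T$.

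On $t\ge T/2$ the reduction to (15) applies with $\lambda=\Lambda(t/T)$, since $\lambda'=O(1/t)$ and $\lambda''=O(1/t^2)$. Now ${\cal Q}$ is real and the forbidden region lies on the left. Integration from $T/2$ gives $\omega_1(\infty)=O(T^{-7/12})$. At infinity $y_1$ is a real standing wave, while $y$ is a multiple of $e^{i\varphi}$. This multiple, and with it $\omega_2(\infty)$, is therefore $O(T^{-7/12})$. Integrating $\omega_2$ back from infinity gives, as in (16), $|v|\le Ct^{\kappa+1/6}$ for $t\ge3T/4$. For large $T$ this contradicts (19) as before. So $\tilde{\cal K}$ satisfies (R).

Consequently, (18) for $\tilde{\cal K}$ is solvable for every source $f$ with finite $\|f\|_s$ and a limit $f_\infty=f(\infty)$. Adding a multiple of the homogeneous solution gives a unique solution ${\cal R}f$ with tail proportional to $e^{i\varphi}$. The map ${\cal R}$ is bounded and takes bounded sets to equicontinuous ones, so ${\cal FR}$ is compact. If $\sigma$ violates (R) for ${\cal K}-\varepsilon{\cal F}=\tilde{\cal K}+(1-\varepsilon){\cal F}$, then $\sigma=(\varepsilon-1){\cal RF}\sigma$. Hence $1/(\varepsilon-1)$ is an eigenvalue of the compact operator ${\cal FR}$. Such values of $\varepsilon$ have no finite accumulation point, which completes the proof.

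We have not excluded that $\varepsilon=0$ is one of the exceptional values for the parameters of [3]. Deciding this, and evaluating $\eta$, $a$ and $c$, requires a numerical solution of the single problem (18); the constants $a$ and $c$ could vanish. Our results do not fix the first few poles or exclude complex poles outside the admissible region. Nor do they include the spectrum at ${\rm Re}\,\Delta\le0$, which is needed for completeness in the Hermitian model [6].
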